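\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tom}{\tilde\omega}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\arrow}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheoremstyle{runin}{\bigskipamount}{\bigskipamount}
  {\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\finish}{\hfill\rule{5pt}{5pt}}

\begin{document}

\begin{center}
{\LARGE\bf Circle actions on LCK manifolds\\[3mm]
and the mean value property}\\[5mm]
Claude. Autonomous unpublished manuscript
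\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
A locally conformally K\"ahler (LCK) manifold is the quotient of a
K\"ahler manifold $\tilde M$ by a group of holomorphic homotheties
acting freely and properly discontinuously. Ornea and Verbitsky proved
that a compact LCK manifold has an LCK metric with automorphic
potential whenever it carries a holomorphic circle action with
non-trivial monodromy along the orbits. We give a short proof, based on
the mean value property of harmonic functions. It uses no invariant
metric, Lie derivatives, differential equations or Bott-Chern
cohomology, and the potential is positive by construction.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Locally conformally K\"ahler manifolds}

Throughout, $(M,I)$ is a connected complex manifold with $\dim_\C M>1$,
and $d^c=i(\bar\partial-\partial)$.

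\begin{definition}
A Hermitian form $\omega$ on $M$ is {\bf locally conformally K\"ahler}
(LCK) if $d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$, its
{\bf Lee form}.
\end{definition}

Take a connected Galois covering $p:\tilde M\arrow M$ on which the Lee
form becomes exact, say $p^*\theta=d\nu$. Then
$\tom:=e^{-\nu}p^*\omega$ is closed, and $(\tilde M,\tom)$ is called a
{\bf K\"ahler covering}. Each element $\gamma$ of the deck group
$\Gamma$ changes $\nu$ by a constant, so that
$\gamma^*\tom=\chi(\gamma)\tom$ for a character
$\chi:\Gamma\arrow\R^{>0}$. The local system of rank one on $M$ given by
$\chi$ is the {\bf weight bundle} $L$. A general reference for the
subject is \cite{OV_book}.

\subsection{Automorphic potentials}

\begin{definition}
A function or form $\alpha$ on $\tilde M$ is {\bf automorphic} if
$\gamma^*\alpha=\chi(\gamma)\alpha$ for all $\gamma\in\Gamma$. An
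{\bf automorphic potential} of an LCK metric is a smooth real
automorphic function $\phi$ with $dd^c\phi=\tom$.
\end{definition}

\begin{remark}\label{rem_descent}
Suppose that $\phi$ is any automorphic function with $dd^c\phi>0$. Then
$e^\nu dd^c\phi$ is $\Gamma$-invariant, and it descends to an LCK form
on $M$ with Lee form $\theta$ and automorphic potential $\phi$. To
construct a metric with automorphic potential, it is therefore enough to
find one strictly plurisubharmonic automorphic function.
\end{remark}

Such a function has strong consequences. A compact LCK manifold of
dimension at least 3 with a positive automorphic potential embeds
holomorphically in a Hopf manifold (\cite{OV_pot}, \cite{OV_MN}). It can
also be deformed to a {\bf Vaisman manifold}, that is, to an LCK
manifold with parallel Lee form (\cite{OV_top}).

\subsection{Circle actions on LCK manifolds}

Kamishima and Ornea \cite{KO} showed that Vaisman metrics are detected
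by holomorphic conformal actions of $\C$. The corresponding criterion
for automorphic potentials is the main theorem of Ornea and Verbitsky's
paper \cite{OV_aut}. We state it together with the positivity of the
potential, which was established later.

\begin{theorem}\label{thm_main}
(\cite{OV_aut}; see \cite{OV_pos}, \cite{Istrati} for positivity)
Let $(M,\omega,\theta)$ be a compact LCK manifold on which $S^1$ acts
holomorphically, with no compatibility assumed between the action and
$\omega$. Assume that $L$ has non-trivial monodromy along a general
orbit. Then $M$ carries an LCK metric with Lee form $\theta$ which has a
positive automorphic potential.
\end{theorem}

The earlier proofs known to us follow one plan (see also the chapter on
$S^1$-actions in \cite{OV_book}). First $\theta$, and then $\omega$, is
averaged over $S^1$, and one checks that the generator $A$ of the
lifted action now satisfies $\Lie_A\tom=\lambda\tom$ with a constant
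$\lambda\neq0$. Next, a computation with Cartan's formula gives
\begin{equation}\label{eq_OV}
dd^c|A|^2=\lambda^2\tom+\Lie_{IA}^2\tom .
\end{equation}
This is solved as a second order differential equation along the flow of
$IA$, either in the Bott-Chern cohomology of $L$ (\cite{OV_aut}) or at
the level of forms (Istrati, \cite[Section 3]{Istrati}). The solution
shows that the average of $\tom$ along this flow, over a time interval
of length $2\pi/|\lambda|$, has an automorphic potential. Positivity
requires a further step: the main result of \cite{OV_pos}, or a study of
the sign of the solution, as in \cite{Istrati}.

In Section 2 we keep one idea of \cite{OV_aut}, that of averaging
translates of $\tom$ under the complexified action, and dispense with
the other steps. We average once, over a large circle $|z|=N$ in the
plane of complex times. By the mean value property, this average equals
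$\tom+dd^c\phi$ for a positive automorphic function $\phi$. The circle
passes through $z=N$, where the translate of $\tom$ is exponentially
large. Hence the average exceeds $\tom$, which means that $dd^c\phi>0$.

\begin{remark}
Besides the mean value property of harmonic and subharmonic functions
of one variable, we use only the {\bf local $dd^c$-lemma}: a smooth
closed real $(1,1)$-form $\eta$ on a polydisc equals $dd^cF$ for a
smooth real function $F$. (Write $\eta=d\beta$ with $\beta$ real, and
$\beta^{0,1}=\bar\partial u$, by the lemmas of Poincar\'e and Dolbeault;
then take $F=\operatorname{Im}u$.) None of the results on LCK manifolds
quoted above enters the proof.
\end{remark}

\section{The proof of the main theorem}

\subsection{Complexifying the action}

Write $S^1=\R/\Z$, and let $A$ be the vector field generating the
action. The real holomorphic fields $A$ and $IA$ commute, and they are
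complete because $M$ is compact. Their lifts to $\tilde M$ thus generate
a holomorphic action
\[
\rho:\C\times\tilde M\arrow\tilde M,\qquad (z,x)\mapsto\rho_z(x),
\]
which commutes with $\Gamma$. In particular, each
$\tom_z:=\rho_z^*\tom$ is an automorphic K\"ahler form.

The map $\rho_1$ covers the identity of $M$: it is the deck
transformation given by the loop which a point of $M$ describes under
$S^1$. By the assumption on $L$, the positive number $c:=\chi(\rho_1)$
differs from $1$. Replacing $A$ by $-A$ if necessary, we have
\begin{equation}\label{eq_growth}
\tom_{z+1}=c\,\tom_z\quad\text{for all } z\in\C,\qquad\text{with } c>1.
\end{equation}
Being a non-trivial deck transformation, $\rho_1$ has no fixed points.
Hence $A$ has no zeros, and the orbit maps $z\mapsto\rho_z(x)$ are
immersions.

\subsection{The mean value formula}

\begin{proposition}\label{prop_mean}
For every $r>0$ there is a smooth, positive, automorphic function
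$\phi_r$ on $\tilde M$ such that
\begin{equation}\label{eq_mean}
dd^c\phi_r=\frac1{2\pi}\int_{-\pi}^{\pi}\tom_{re^{it}}\,dt-\tom .
\end{equation}
\end{proposition}

\noindent{\bf Proof:}
Let $D=\{|z|<2r\}\subset\C$, and let $U\subset\tilde M$ be a coordinate
polydisc. By the local $dd^c$-lemma, $\rho^*\tom=dd^cF$ on the polydisc
$D\times U$. For $x\in U$, put
\begin{equation}\label{eq_def}
\phi_r(x):=\frac1{2\pi}\int_{-\pi}^{\pi}F(re^{it},x)\,dt-F(0,x).
\end{equation}
Two such potentials $F$ differ, on their common domain, by a
pluriharmonic function. This function is harmonic in $z\in D$, so it
contributes zero to \eqref{eq_def}. Therefore $\phi_r$ is a well defined
smooth function on all of $\tilde M$.

If $F$ is a potential of $\rho^*\tom$ on $D\times\gamma(U)$, with
$\gamma\in\Gamma$, then $\chi(\gamma)^{-1}F(z,\gamma x)$ is one on
$D\times U$, since $\gamma$ commutes with $\rho$. Hence $\phi_r$ is
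automorphic.

On a slice $D\times\{x\}$, the form $\rho^*\tom$ is the pullback of a
K\"ahler form by a holomorphic immersion. So $F(\cdot,x)$ is strictly
subharmonic, and $\phi_r(x)>0$.

On a slice $\{z\}\times U$, we have $dd^cF(z,\cdot)=\tom_z$. Applying
$dd^c$ to \eqref{eq_def} therefore gives \eqref{eq_mean}. \finish

\subsection{Averaging over a large circle}

Since $\tom_z$ and $\tom$ are both automorphic, the ratio
$\tom_z(v,Iv)/\tom(v,Iv)$, for tangent vectors $v\neq0$, descends to a
continuous positive function on $\C\times\mathbb{P}(TM)$. By compactness
of $M$, there is an $\epsilon>0$ with $\tom_z\geq\epsilon\,\tom$ for all
$|z|\leq1$. For each integer $N\geq1$, \eqref{eq_growth} then yields
\[
\tom_z\geq\epsilon c^N\tom\qquad\text{whenever } |z-N|\leq1 .
\]
This applies to $z=Ne^{it}$ with $|t|\leq1/N$. For all other $t$ the
integrand of \eqref{eq_mean} is still positive, and so
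\[
dd^c\phi_N\geq\left(\frac{\epsilon c^N}{\pi N}-1\right)\tom .
\]
As $c>1$, the coefficient is positive for large $N$. Then $\phi_N$ is a
positive, automorphic, strictly plurisubharmonic function. By Remark
\ref{rem_descent}, this proves Theorem \ref{thm_main}. \finish

\begin{remark}
The expression \eqref{eq_def} is classical. Let $f_x(z)=\rho_z(x)$ be
the entire curve through $x$. By Jensen's formula,
\[
\phi_r(x)=\frac1{2\pi}\int_0^r\frac{ds}{s}\int_{|z|<s}f_x^*\tom .
\]
Up to normalization, our potential is thus the Nevanlinna characteristic
of $f_x$, in the form of Ahlfors and Shimizu (see
\cite[Chapter VI]{Nevanlinna}), regarded as a function of $x$.
Proposition \ref{prop_mean} is Jensen's formula with parameters.
Dividing \eqref{eq_mean} by $r^2/4$ and letting $r\to0$ gives
$dd^c|A|^2=(\Lie_A^2+\Lie_{IA}^2)\tom$, which is \eqref{eq_OV} when $A$
is homothetic. The earlier proofs start from this limit and then
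integrate it.
\end{remark}

\begin{remark}
To obtain $dd^c\phi_N>0$ we used \eqref{eq_growth} only as an inequality
$\tom_{z+1}\geq c\,\tom_z$. The same proof therefore gives an LCK metric
with automorphic potential on any compact LCK manifold with a
holomorphic vector field whose lifted flow satisfies
$\rho_1^*\tom\geq c\,\tom$ for some $c>1$. The flow need not be periodic
or conformal on $M$. The case of flows lifting to non-isometric
homotheties was treated in \cite{OV_flow}.
\end{remark}

\end{document}
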